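\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{{\bf Control of the maximal singular integral by the singular integral: a short proof in the even case}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem*{teor}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an even smooth homogeneous Calder\'on--Zygmund operator on
$\Rn$. Mateu, Orobitg and Verdera showed that the pointwise inequality
$T^\star f\le C\,M(Tf)$, the inequality $\|T^\star f\|_2\le C\|Tf\|_2$
and an algebraic condition on the spherical harmonics of the kernel
are all equivalent. We give a short, self-contained proof of their
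theorem. For the sufficiency of the algebraic condition we use the
Mellin transform to write the truncated kernel as $Tb$ for an explicit
function $b$, and we obtain the boundedness and the decay of $b$ by
moving a line of integration. For the necessity we bound each
spherical harmonic of the kernel by the multiplier of $T$ and divide
by the greatest common divisor of the harmonics. Neither argument
needs to treat polynomial kernels first.
\end{abstract}

\section{Introduction}

Consider in $\Rn$ a kernel
$$
K(x)=\frac{\Omega(x)}{|x|^n},\quad x\ne0,
$$
in which $\Omega$ is real, homogeneous of degree $0$, of class
$C^\infty$ on the unit sphere $S=S^{n-1}$, and has mean zero with
respect to the normalized surface measure $\sigma$. Put
$K^\epsilon=K\chi_{\{|x|>\epsilon\}}$ and, for $f\in L^p(\Rn)$,
$1\le p<\infty$,
$$
T^\epsilon f=K^\epsilon*f,\qquad
Tf=\lim_{\epsilon\to0}T^\epsilon f\quad\text{a.e.},\qquad
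T^\star f=\sup_{\epsilon>0}|T^\epsilon f|.
$$
One calls $T$ a smooth homogeneous Calder\'on--Zygmund operator. When
$\Omega$ agrees on $S$ with a homogeneous harmonic polynomial $P$ of
positive degree, $T$ is the higher order Riesz transform associated
with $P$.

Cotlar's inequality bounds $T^\star f$ by a multiple of $M(Tf)+Mf$,
where $M$ is the Hardy--Littlewood maximal operator. Mateu and Verdera
\cite{MV} asked when $T^\star f$ can be estimated by $Tf$ alone. For
even kernels a complete answer was found by Mateu, Orobitg and Verdera
\cite{MOV}. Odd kernels were then treated in \cite{MOPV} and weighted
$L^p$ norms in \cite{BMO}, both times building on the method of
\cite{MOV}. The survey \cite{V} explains that method on model cases.
For the special case of even higher order Riesz transforms there is
also a short argument, based on an explicit hypergeometric kernel
\cite{KKW,KK}. As far as we know, the long proof in \cite{MOV} has
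remained the only one for general even kernels. The purpose of this
paper is to give a simpler one.

To state the result, assume that $\Omega$ is even and not identically
zero (so that $n\ge2$), and expand it as
\begin{equation}\label{exp}
\Omega=\sum_j P_j\quad\text{on }S.
\end{equation}
Here $P_j$ is a homogeneous harmonic polynomial of degree $j$.
\emph{Throughout the paper $j$ runs over the positive even integers.}
Let $A$ be the algebra of operators $\lambda I+T_1$, with
$\lambda\in\R$ and $T_1$ a smooth homogeneous Calder\'on--Zygmund
operator.

\begin{teor}[Mateu, Orobitg and Verdera]
For $T$ as above, each of the following conditions implies the other
two.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that, for all $f\in L^p(\Rn)$,
$1\le p<\infty$,
$$
T^\star f(x)\le C\,M(Tf)(x),\quad x\in\Rn.
$$
\item[(ii)] There is a constant $C$ such that
$$
\|T^\star f\|_2\le C\,\|Tf\|_2,\quad f\in L^2(\Rn).
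$$
\item[(iii)] $T=R\circ U$, where $U$ is invertible in $A$ and $R$ is
the higher order Riesz transform associated with a homogeneous
harmonic polynomial $P$ that divides every $P_j$ in
$\R[x_1,\dots,x_n]$.
\end{enumerate}
\end{teor}

\begin{remark}
Since $M$ is bounded on $L^2(\Rn)$, $(i)$ implies $(ii)$. As in
\cite{MOV}, we refer to ``$(iii)$ implies $(i)$'' as the sufficient
condition and to ``$(ii)$ implies $(iii)$'' as the necessary
condition.
\end{remark}

\begin{remark}
The proof of the necessary condition shows that one can take for $P$
the first non-zero term of \eqref{exp}. It uses $(ii)$ only through
the inequality $\|T^1f-T^2f\|_2\le C\|Tf\|_2$ for the truncations at
levels $1$ and $2$.
\end{remark}

We now compare the two proofs. In \cite{MOV} each implication is
established first for finite sums \eqref{exp} and then extended by a
limiting process. The sufficient condition rests on two different
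constructions of a function $b$ with $Tb=K^1$, one giving decay and
the other boundedness. They are combined by a compactness argument,
and they require an $L^\infty$ estimate for even singular integrals of
Lipschitz functions on a ball. The necessary condition rests on the
exact evaluation of certain multiple sums of binomial coefficients,
followed by an induction on the irreducible factors of a polynomial.

From \cite{MV,MOV} we keep the reduction to the equation $Tb=K^1$, but
we solve the equation in one step. The Mellin transform of $b$ is an
explicit series of rational functions. Its behaviour at $s=0$,
$s=\infty$ and $s=n$ accounts, respectively, for the boundedness of
$b$ at the origin, its boundedness across the unit sphere, and its
decay. The description of homogeneous multipliers through the Mellin
transform is classical; see Plamenevskii \cite{Pl}. What seems to be
new is its use in this problem.

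For the necessary condition, a one-dimensional Fourier inversion
replaces all the combinatorics, and a greatest common divisor replaces
the induction. Two ideas are again taken from \cite{MOV}: passing to
multipliers by Plancherel's theorem, and playing orthogonality against
changes of sign. The second is akin to the theorem of Brelot and
Choquet \cite{BC} that a non-constant factor of a harmonic polynomial
changes sign.

Section~2 recalls the textbook facts we use and proves a division
estimate needed in both directions. The sufficient condition is proved
in section~3 and the necessary condition in section~4. Section~5
contains two examples and a question. No result of \cite{MOV} is used.

\section{Dividing a series of spherical harmonics}

Let $u=\sum_{k\ge0}Y_k$ be the expansion in spherical harmonics of
$u\in C^\infty(S)$. Then \cite[Ch.~IV, \S2]{SW}
\begin{equation}\label{zonal}
Y_k(\xi)=\int_S Z_k(\xi\cdot\theta)\,u(\theta)\,d\sigma(\theta),
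\quad \xi\in S,
\end{equation}
where $Z_k$ is a polynomial in one variable, bounded by $C(1+k)^{n-2}$
on $[-1,1]$. The spherical Laplacian multiplies $Y_k$ by $-k(k+n-2)$.
Applying \eqref{zonal} to its powers acting on $u$, we get
\begin{equation}\label{rapid}
\|Y_k\|_\infty\le C_N\,(1+k)^{n-2N}\,\|u\|_{C^{2N}(S)},
\quad N=1,2,\dots
\end{equation}
In particular $\|P_j\|_\infty=O(j^{-N})$ for all $N$. Supremum norms
of polynomials are always taken on $S$.

The Fourier transform is
$\mathcal Ff(\xi)=\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. By
\cite[Ch.~III, \S3]{St}, $\widehat{Tf}=m\hat f$, where $m$ is
homogeneous of degree $0$ and
\begin{equation}\label{mult}
m=\sum_j\gamma_jP_j\quad\text{on }S,\qquad
\gamma_k=i^{-k}\pi^{n/2}\,\frac{\Gamma(\frac k2)}{\Gamma(\frac{n+k}2)}.
\end{equation}
Likewise, the Riesz transform associated with a polynomial $P$ of
degree $d$ has multiplier $\gamma_dP$ on $S$. The numbers $\gamma_j$
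are real, non-zero and bounded. By the same reference, the multipliers
of the operators in $A$ are exactly the homogeneous functions $\mu$ of
degree $0$ which are smooth on $S$ and satisfy
$\mu(-\xi)=\overline{\mu(\xi)}$. Such an operator is thus invertible
in $A$ if and only if $\mu$ has no zeros.

We have to know that rapid decrease survives division by a fixed
polynomial. A similar estimate is obtained in \cite[\S4]{MOV} from the
theory of $A_\infty$ weights. We use instead Bernstein's inequality:
$\|p'\|_\infty\le j\|p\|_\infty$ for trigonometric polynomials $p$ of
degree at most $j$.

\begin{lemma}\label{div}
Let $G$ be a non-zero homogeneous polynomial that divides every $P_j$,
and set $Q_j=P_j/G$. Then $\|Q_j\|_{C^L(S)}=O(j^{-N})$ for all $L$ and
$N$.
\end{lemma}

\begin{proof}
Let $Q$ be a homogeneous polynomial of degree at most $j$. Bernstein's
inequality on great circles bounds the tangential gradient of $Q$ on
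$S$ by $j\|Q\|_\infty$, and Euler's identity gives the same bound for
the radial derivative. By homogeneity,
\begin{equation}\label{bern}
|\nabla Q(x)|\le2j\,\|Q\|_\infty,\quad |x|\le1.
\end{equation}
Iterating, $\|Q\|_{C^L(S)}\le C_L\,j^L\|Q\|_\infty$. As
$\|P_j\|_\infty$ decreases rapidly, it is now enough to prove that
\begin{equation}\label{quot}
\|Q\|_\infty\le C\,j^{g}\,\|GQ\|_\infty,\qquad g=\deg G,
\end{equation}
with $C$ depending only on $G$.

Choose $\xi\in S$ with $|Q(\xi)|=\|Q\|_\infty$, and put
$\delta=1/(8j)$ and $y=(1-\delta)\xi$. The closed ball of center $y$
and radius $\delta$ lies in the closed unit ball, and on it
$|Q|\ge\|Q\|_\infty/2$ by \eqref{bern}. Fix $e\in S$ with $G(e)\ne0$.
The polynomial $t\mapsto G(y+t\delta e)$ has degree $g$ and leading
coefficient $\delta^gG(e)$. All norms on the polynomials of degree at
most $g$ are equivalent, so its modulus is at least $c\,\delta^g$ at
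some $t\in[-1,1]$, with $c=c(G)>0$. Evaluating $GQ$ at the
corresponding point gives \eqref{quot}.
\end{proof}

\section{Proof of the sufficient condition}

In this section we assume $(iii)$. Everything follows from the next
lemma.

\begin{lemma}\label{main}
There is a function $b$ on $\Rn$ such that
$$
Tb=K^1\qquad\text{and}\qquad |b(x)|\le\frac C{(1+|x|)^{n+1}}.
$$
\end{lemma}

Indeed, set $b_\epsilon(x)=\epsilon^{-n}b(x/\epsilon)$. Since $T$
commutes with dilations, $Tb_\epsilon=K^\epsilon$. By Parseval's
formula,
\begin{equation}\label{fact}
T^\epsilon f(x)=(b_\epsilon*Tf)(x),\quad x\in\Rn,
\end{equation}
for $f\in L^2(\Rn)$. This extends by density to $f\in L^p(\Rn)$,
$1<p<\infty$, because $K^\epsilon$ and $b_\epsilon$ belong to
$L^{p'}(\Rn)$. As $b$ has an integrable radially decreasing majorant,
the right hand side of \eqref{fact} is at most $C\,M(Tf)(x)$ in
modulus \cite[Ch.~III, \S2.2]{St}, which is $(i)$. The case $p=1$
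needs a routine approximation, given at the end of the section.

To find $b$ we use the Mellin transform in the radial variable. Let
$\ell$ be the line $\re s=n/2$. For $f\in L^2(\Rn)$ put
$$
\widetilde f(s)(\theta)=\int_0^\infty f(r\theta)\,r^{s-1}\,dr,
\quad s\in\ell,\quad\theta\in S.
$$
This is the one-dimensional Fourier transform of
$t\mapsto e^{nt/2}f(e^t\theta)$, and it is understood in the sense of
Plancherel. Hence $f\mapsto\widetilde f$ is an isomorphism of
$L^2(\Rn)$ onto $L^2(\ell;L^2(S))$, with inverse
\begin{equation}\label{inv}
f(r\theta)=\frac1{2\pi i}\int_\ell\widetilde f(s)(\theta)\,r^{-s}\,ds.
\end{equation}

We need the following classical formula \cite[Ch.~IV, Theorem~4.1]{SW}.
If $Y$ is a spherical harmonic of degree $k$, $0<\re s<n$ and $f$ is a
Schwartz function, then
\begin{equation}\label{bochner}
\int\hat f(\xi)\,Y\Bigl(\frac\xi{|\xi|}\Bigr)|\xi|^{-s}\,d\xi
=\lambda_k(s)\int f(x)\,Y\Bigl(\frac x{|x|}\Bigr)|x|^{s-n}\,dx,
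\end{equation}
where
$$
\lambda_k(s)=i^{-k}\pi^{s-n/2}\,
\frac{\Gamma(\frac{k+n-s}2)}{\Gamma(\frac{k+s}2)}.
$$
Note that $|\lambda_k|=1$ on $\ell$. From now on $k$ runs over the
non-negative even integers, and $\rho_k=\lambda_k/\lambda_2$. The
identity $\Gamma(z+1)=z\Gamma(z)$ shows that the $\rho_k$ are rational
functions:
\begin{equation}\label{rho}
\rho_0(s)=\frac s{s-n},\qquad\rho_2(s)=1,\qquad
\rho_{k+2}(s)=\frac{s-n-k}{s+k}\,\rho_k(s).
\end{equation}
By \eqref{rho}, and because $\lambda_j(n)=\gamma_j$,
\begin{equation}\label{sym}
\frac1{\rho_k(s)}=\rho_k(n-s)\qquad\text{and}\qquad
\rho_j(n)=\frac{\gamma_j}{\gamma_2}.
\end{equation}
For $s\in\ell$, let $X_s$ be the unitary operator on the even
functions of $L^2(S)$ that multiplies spherical harmonics of degree
$k$ by $\rho_k(s)$.

\begin{lemma}\label{mellin}
Let $f$ and $h$ be even functions in $L^2(\Rn)$. Then $Tf=h$ if and
only if $m\,X_s\widetilde f(s)=X_s\widetilde h(s)$ for almost all
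$s\in\ell$.
\end{lemma}

\begin{proof}
Written in polar coordinates, \eqref{bochner} says that
$$
\widetilde{\mathcal Ff}(n-s)=\lambda_2(s)\,X_s\widetilde f(s),
\quad s\in\ell,
$$
for even Schwartz functions $f$. By density this holds almost
everywhere on $\ell$ for every even $f\in L^2(\Rn)$. Now take Mellin
transforms in the equation $m\,\mathcal Ff=\mathcal Fh$. The factor
$m$ does not depend on the radial variable, and $\lambda_2(s)$ cancels.
\end{proof}

Since $\widetilde{K^1}(s)=\Omega/(n-s)$, we are led to take
$$
\widetilde b(s)=\frac{W(s)}{n-s},\qquad
W(s)=X_s^{-1}\Bigl(\frac{X_s\Omega}m\Bigr).
$$
Condition $(iii)$ will make the division by $m$ legitimate. The next
lemma will allow us to continue $W$ to the strip
$$
\Sigma=\{s\in\mathbb C:-1\le\re s\le n+1\}.
$$

\begin{lemma}\label{est}
For all even $j\ge2$ and $k\ge0$,
$$
\left|\frac{\rho_j(s)}{\rho_k(s)}-1\right|
\le C\,\frac{(j+k)^{2n+8}}{|s|},\quad s\in\Sigma\setminus\{0\},
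$$
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $s\in\Sigma$ and $l\ge2$. Then $|s+l|\ge l-1$ and $|s+l|\ge|s|$.
The numbers $s-n-l$ and $s+l$ have the same imaginary part, and the
absolute values of their real parts differ by $|n-2\re s|\le n+2$.
Hence
$$
\left|\frac{s-n-l}{s+l}\right|\le1+\frac{n+2}{l-1}
\le\Bigl(\frac l{l-1}\Bigr)^{n+2},
$$
and \eqref{rho} yields $|\rho_j(s)|\le j^{n+2}$. Summing the identities
$$
\rho_{l+2}(s)-\rho_l(s)=-\frac{n+2l}{s+l}\,\rho_l(s),
\quad l=2,4,\dots,j-2,
$$
we obtain
$$
|\rho_j(s)-1|\le C\,\frac{j^{n+4}}{1+|s|}.
$$
The strip is invariant under $s\mapsto n-s$, so by \eqref{sym}
$|1/\rho_k(s)-1|\le Ck^{n+4}/(1+|s|)$ for $k\ge2$. Finally,
$1/\rho_0(s)-1=-n/s$. The lemma follows on multiplying these
estimates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
By $(iii)$, $m=\gamma_dP\mu$ on $S$, where $d$ is the degree of $P$
and $\mu$ is smooth and has no zeros. In particular $m\ne0$ on a dense
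subset of $S$. The functions
$$
q_j=\frac{P_j/P}{\gamma_d\,\mu}
$$
are smooth on $S$ and satisfy $m\,q_j=P_j$. Therefore they are even
and, by Lemma~\ref{div}, their $C^L(S)$ norms decrease rapidly in $j$
for each $L$. Expand them in spherical harmonics,
$q_j=\sum_kY_{jk}$. By \eqref{rapid},
\begin{equation}\label{double}
\sum_{j,k}(j+k)^N\,\|Y_{jk}\|_\infty<\infty\quad\text{for all }N.
\end{equation}
Dividing \eqref{mult} by $m$ gives $\sum_j\gamma_jq_j=1$, and so
\begin{equation}\label{cancel}
\sum_j\gamma_jY_{jk}=0,\quad k\ge2.
\end{equation}

Define
$$
W(s)=\sum_{j,k}\frac{\rho_j(s)}{\rho_k(s)}\,Y_{jk},\qquad
a=\sum_{j,k}Y_{jk}.
$$
For $s\in\ell$ we have $X_sW(s)=\sum_j\rho_j(s)\,q_j$, and thus
\begin{equation}\label{solve}
m\,X_sW(s)=\sum_j\rho_j(s)P_j=X_s\Omega.
\end{equation}
By Lemma~\ref{est} and \eqref{double}, $W$ is continuous on
$\Sigma\setminus\{0\}$ with values in $C(S)$, is holomorphic in the
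interior of that set, and satisfies
\begin{equation}\label{W}
\|W(s)-a\|_\infty\le\frac C{|s|},\quad s\in\Sigma\setminus\{0\}.
\end{equation}
Moreover $W(n)=0$. Indeed, the terms with $k=0$ vanish at $s=n$
because $1/\rho_0(s)=(s-n)/s$. For each $k\ge2$, the sum over $j$
vanishes at $s=n$ by \eqref{sym} and \eqref{cancel}.

Consequently, the only possible singularity in $\Sigma$ of
$$
V(s)=\frac{W(s)}{n-s}-\frac a{n+2-s}
$$
is a simple pole at $0$, whose residue belongs to $C(S)$. By
\eqref{W}, $\|V(s)\|_\infty=O(|s|^{-2})$ as $s\to\infty$ in $\Sigma$.
Set
$$
v(r\theta)=\frac1{2\pi i}\int_\ell V(s)(\theta)\,r^{-s}\,ds,\qquad
b(r\theta)=v(r\theta)+\frac{a(\theta)}{r^{n+2}}\,\chi_{\{r>1\}}.
$$
By \eqref{inv}, $v$ is an even function in $L^2(\Rn)$ with
$\widetilde v=V$. The second summand of $b$ has Mellin transform
$a/(n+2-s)$, so that $\widetilde b(s)=W(s)/(n-s)$. Hence $Tb=K^1$, by
\eqref{solve} and Lemma~\ref{mellin}.

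It remains to estimate $v$. Moving the line of integration to
$\re s=n+1$ we meet no pole, and we get $|v(r\theta)|\le Cr^{-n-1}$.
Moving it to $\re s=-1$ we pick up the residue at $0$, and we get
$|v(r\theta)|\le C+Cr$. The first bound for $r\ge1$ and the second for
$r\le1$ give the required estimate for $b$.
\end{proof}

We finish with the case $f\in L^1(\Rn)$ of $(i)$; compare \cite{CC}.
We may assume that $M(Tf)(x)<\infty$, and we only have to check
\eqref{fact} at this point $x$. The function $w(y)=b_\epsilon(x-y)$ is
bounded and $w\,Tf$ is integrable. Let $f=f_1+f_2$ be the
Calder\'on--Zygmund decomposition at height $t$, and let $\eta$ be the
integral of $|f|$ over the union of the selected cubes. That union has
measure at most $\|f\|_1/t$, so $\eta\to0$ as $t\to\infty$. If $E$ is
the union of the suitably dilated cubes, the usual estimates
\cite[Ch.~II, \S2]{St} read
$$
\|f_1\|_2^2\le Ct\|f\|_1,\qquad |E|\le\frac{C\eta}t,\qquad
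\|f_2\|_1+\int_{\Rn\setminus E}|Tf_2|\le C\eta.
$$
Writing $Tf_2=Tf-Tf_1$ on $E$, we find that
$$
\int|w\,Tf_2|\le C\eta+\int_E|w\,Tf|+C\,|E|^{1/2}\|f_1\|_2
\longrightarrow0,\quad t\to\infty.
$$
Also $T^\epsilon f_2(x)\to0$, because $K^\epsilon$ is bounded. Since
\eqref{fact} holds for $f_1\in L^2(\Rn)$, it holds for $f$.

\section{Proof of the necessary condition}

We now assume $(ii)$. The analytic part of the argument is contained
in the following lemma.

\begin{lemma}\label{dom}
For each $j$ there is a constant $C_j$ such that $|P_j|\le C_j|m|$ on
$S$.
\end{lemma}

\begin{proof}
The kernel $\kappa=K^1-K^2$ is bounded and supported in
$\{|x|\le2\}$, and $|\kappa*f|\le2\,T^\star f$. By $(ii)$ and
Plancherel's theorem, $|\hat\kappa|\le C|m|$ almost everywhere. Both
sides are continuous off the origin, and $m$ is even and homogeneous
of degree $0$. Hence
$$
|\hat\kappa(r\xi)|\le C\,|m(\xi)|,\quad\xi\in S,\quad
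r\in\R\setminus\{0\}.
$$
Given an integer $l\ge0$, choose $\varphi\in C_c^\infty(\R)$ with
$\varphi(t)=t^l$ on $[-2,2]$. Write
$\varphi(t)=\int\psi(r)e^{-2\pi irt}\,dr$ with $\psi\in L^1(\R)$. Then
$$
\int\kappa(x)\,(x\cdot\xi)^l\,dx
=\int\kappa(x)\,\varphi(x\cdot\xi)\,dx
=\int_\R\psi(r)\,\hat\kappa(r\xi)\,dr.
$$
In polar coordinates the left hand side is a positive constant times
the integral of $\Omega(\theta)(\theta\cdot\xi)^l$ over $S$. Therefore
$$
\left|\int_S\Omega(\theta)\,(\theta\cdot\xi)^l\,d\sigma(\theta)\right|
\le C_l\,|m(\xi)|,\quad\xi\in S.
$$
By \eqref{zonal}, $P_j(\xi)$ is a finite linear combination of these
integrals, with coefficients independent of $\xi$.
\end{proof}

For the algebraic part we need the well known fact that the common
zeros of relatively prime polynomials do not separate space. We prove
it in the form we use.

\begin{lemma}\label{sign}
Let $(Q_j)$ be a family of polynomials in $\R[x_1,\dots,x_n]$,
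$n\ge2$, with no non-constant common factor. Let $\nu$ be a real
continuous function on $\Rn\setminus\{0\}$ such that all the $Q_j$
vanish at each zero of $\nu$. Then $\nu$ does not change sign.
\end{lemma}

\begin{proof}
Suppose that $\nu(y)>0>\nu(z)$. Write $x=(x',x_n)$ and rotate the
coordinates so that $y'=z'$. By Gauss's lemma, the $Q_j$ remain
relatively prime in the principal ideal domain $\R(x')[x_n]$, and so
they generate its unit ideal. Clearing denominators we get a finite
relation
$$
\sum_jH_j(x)\,Q_j(x)=D(x'),
$$
where the $H_j$ and $D$ are polynomials and $D\ne0$. For every
$x'\ne0$ close to $y'$, the segment from $(x',y_n)$ to $(x',z_n)$
misses the origin and $\nu$ has opposite signs at its ends. The
segment then contains a zero of $\nu$, and so $D(x')=0$. Thus $D$
vanishes on a non-empty open subset of $\R^{n-1}$, which is impossible.
\end{proof}

We can now prove $(iii)$. Let $P_d$ be the first non-zero term in
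\eqref{exp}, and let $G$ be a greatest common divisor of all the $P_j$
in $\R[x_1,\dots,x_n]$. Being a factor of $P_d$, $G$ is homogeneous.
Set $Q_j=P_j/G$. By Lemma~\ref{div} the series
$$
\nu=\sum_j\gamma_jQ_j
$$
defines a real function in $C^\infty(S)$, and $m=G\nu$ on $S$. Extend
$\nu$ to $\Rn\setminus\{0\}$ as a homogeneous function of degree $0$.
Since $G\ne0$ on a dense subset of $S$, we may cancel $G$ in
Lemma~\ref{dom} and obtain
\begin{equation}\label{Qnu}
|Q_j|\le C_j\,|\nu|\quad\text{on }S.
\end{equation}
The $Q_j$ are homogeneous and have no non-constant common factor. By
\eqref{Qnu} and Lemma~\ref{sign}, $\nu$ does not change sign. It is
not identically zero, because $m$ is not. Hence
$$
\int_SG\,m\,d\sigma=\int_SG^2\,\nu\,d\sigma\ne0.
$$
On $S$, $G$ is a sum of spherical harmonics of degrees at most
$\deg G$, while $m$ is orthogonal to all harmonics of degree less than
$d$. Therefore $\deg G\ge d$. As $G$ divides $P_d$, we may normalize
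it so that $G=P_d$.

Thus $P_d$ divides every $P_j$. Moreover $Q_d=1$, and \eqref{Qnu} for
$j=d$ shows that $\nu$ has no zeros. The function $\nu/\gamma_d$ is
also real, even and smooth on $S$, so it is the multiplier of an
operator $U$ which is invertible in $A$. The identity
$m=(\gamma_dP_d)(\nu/\gamma_d)$ means that $T=R\circ U$, where $R$ is
the higher order Riesz transform associated with $P_d$. This is
$(iii)$, and the Theorem is proved.

\section{Examples and a question}

\begin{example}
Let $T$ be a higher order Riesz transform of even order $d$. In the
proof of Lemma~\ref{main}, the only non-zero $q_j$ is the constant
$q_d=1/\gamma_d$, and so
$$
\widetilde b(s)=-\frac{\rho_d(s)}{\gamma_d\,s}.
$$
This rational function vanishes at infinity, and its poles are simple
and lie at $0,-2,\dots,2-d$. Now $1/(s+l)$ is the Mellin transform of
$|x|^l\chi_B(x)$, where $B$ is the unit ball. Hence $b$ is a
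polynomial in $|x|^2$ on $B$ and vanishes off $B$. We recover the
function constructed in \cite[\S2]{MOV} and computed in \cite{KKW}.
For $d=2$ one has $\gamma_2=-|B|$ and $b=\chi_B/|B|$, so that
\eqref{fact} becomes the known identity expressing $T^\epsilon f(x)$
as the mean of $Tf$ on the ball of center $x$ and radius $\epsilon$.
\end{example}

\begin{example}
For any $T$ satisfying $(iii)$, the function $v$ in the proof of
Lemma~\ref{main} is continuous off the origin. Thus, away from the
origin, the only discontinuity of $b$ is a jump of size $a=\Omega/m$
across the unit sphere. In other words, the jump of $b$ is that of
$K^1$ divided by the value of the multiplier in the normal direction.
\end{example}

\begin{question}
Verdera \cite{V} points out that no proof of ``$(ii)$ implies $(i)$''
is known which avoids $(iii)$. Section~3 uses only that the quotients
$P_j/m$ are smooth, with rapidly decreasing norms, and
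Lemma~\ref{dom} shows directly that $(ii)$ makes each of them bounded.
Can one pass from boundedness to smoothness without factoring
polynomials?
\end{question}

\begin{thebibliography}{MOPV}

\bibitem[BMO]{BMO} A.~Bosch-Cam\'os, J.~Mateu and J.~Orobitg,
\emph{$L^p$ estimates for the maximal singular integral in terms of
the singular integral}, arXiv:1302.5551.

\bibitem[BC]{BC} M.~Brelot and G.~Choquet, \emph{Polyn\^omes
harmoniques et polyharmoniques}, Second colloque sur les \'equations
aux d\'eriv\'ees partielles (Bruxelles, 1954), 45--66.

\bibitem[CC]{CC} A.~P.~Calder\'on and O.~N.~Capri, \emph{On the
convergence in $L^1$ of singular integrals}, Studia Math. {\bf 78}
(1984), 321--327.

\bibitem[KK]{KK} M.~Kucharski and M.~Kwa\'snicki, \emph{Shorter proof
of dimension-free $L^p$ estimates for maximal Riesz transforms},
arXiv:2609.11537.

\bibitem[KKW]{KKW} M.~Kucharski, M.~Kwa\'snicki and B.~Wr\'obel,
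\emph{On the dimension-free control of higher order truncated Riesz
transforms by higher order Riesz transforms}, arXiv:2507.17510.

\bibitem[MOPV]{MOPV} J.~Mateu, J.~Orobitg, C.~P\'erez and J.~Verdera,
\emph{New estimates for the maximal singular integral}, Int. Math.
Res. Not. (2010), 3658--3722.

\bibitem[MOV]{MOV} J.~Mateu, J.~Orobitg and J.~Verdera,
\emph{Estimates for the maximal singular integral in terms of the
singular integral: the case of even kernels}, Ann. of Math. (2)
{\bf 174} (2011), 1429--1483.

\bibitem[MV]{MV} J.~Mateu and J.~Verdera, \emph{$L^p$ and weak $L^1$
estimates for the maximal Riesz transform and the maximal Beurling
transform}, Math. Res. Lett. {\bf 13} (2006), 957--966.

\bibitem[Pl]{Pl} B.~A.~Plamenevskii, \emph{Algebras of
Pseudodifferential Operators}, Kluwer, Dordrecht, 1989.

\bibitem[St]{St} E.~M.~Stein, \emph{Singular Integrals and
Differentiability Properties of Functions}, Princeton University
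Press, 1970.

\bibitem[SW]{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to
Fourier Analysis on Euclidean Spaces}, Princeton University Press,
1971.

\bibitem[V]{V} J.~Verdera, \emph{The maximal singular integral:
estimates in terms of the singular integral}, arXiv:1207.2407.

\end{thebibliography}

\end{document}
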